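# Extended critical phase of the three-dimensional Ising model with power-law-correlated critical disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We test the Weinrib-Halperin theory analytically for Ising ferromagnets whose quenched bonds are generated by the pure Ising model at criticality. Strong bonds are placed on a random fraction $f$ of the critical Fortuin-Kasteleyn clusters. The disorder has decay exponent $a=1.036$ for every $f$, and $f=1/2$ is the model simulated by Wang, Meier, Lidmar and Wallin. Assuming hyperscaling of the pure three-dimensional model, we prove that for small $f$ and large bond contrast there are two distinct transitions. Between them the magnetization vanishes and the susceptibility is infinite. Over a whole interval of temperatures the anomalous dimension obeys $\eta_{\rm pure}-O(f)\le\eta_d\le\eta_{\rm pure}=0.0363$, which excludes both the predicted value $0$ and the value $0.48(3)$ measured at $f=1/2$. If the disorder is laid out in large grains, any bond contrast suffices. Finally, on the square lattice we prove without any hypothesis that the critical phase exists at $f=1/2$ itself whenever $J_2/J_1>2.52$.

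## I. Introduction

Quenched disorder can change the critical behavior of a magnet, and spatial correlations in the disorder can change it again. When these correlations decay as $|x|^{-a}$, it is natural to ask how much of the outcome is fixed by the exponent $a$. This paper addresses that question for disorder that is itself critical.

Two criteria frame the problem. According to Harris [1], weak uncorrelated disorder is relevant when $\nu_{\rm pure}<2/d$. Weinrib and Halperin (WH) [2] extended this to Gaussian disorder with $a<d$. They predicted a single transition with $\nu_d=2/a$ and, to lowest order, $\eta_d=0$. The first relation holds to all orders of perturbation theory [3]. Simulations in three dimensions (3D) confirm a new universality class but differ on its exponents [4,5].

Wang, Meier, Lidmar and Wallin [6] generated two-valued bonds from critical configurations of the 3D Ising model. Their simulations gave one transition with $\nu_d=1.13(5)$ and $\eta_d=0.48(3)$, and they suggested that the WH exponents need higher-order corrections. A two-loop violation of $\nu_d=2/a$ was later found for non-Gaussian disorder in 2D [7]. Even the number of transitions is disputed. Chatelain [8] reported algebraic scaling over a range of temperatures in 2D Potts models with critical disorder. Rocha, Cugliandolo and Picco [9] recently argued that such data do not indicate an extended critical phase. All of these results are numerical or perturbative.

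In this work we study the disorder of Ref. [6] nonperturbatively. A critical Ising configuration can be produced by coloring the Fortuin-Kasteleyn (FK) clusters with a fair coin. We give the coin a bias $f$, which leaves the normalized correlation function of the colors unchanged.

The main purpose is to show that the WH scenario then fails qualitatively in 3D. For small $f$ the transition splits in two, and $\eta_d$ can be determined to within $O(f)$ in the intervening phase. The proofs use hyperscaling of the *pure* model, in a form stated below, and assume nothing about the disordered one. They do not reach $f=1/2$ in 3D, so they neither confirm nor contradict the estimates of Ref. [6]. A second purpose is to treat the unbiased model in 2D, where no hypothesis is needed.

Several ingredients come from percolation theory. Randomly colored FK clusters form the fuzzy Potts or divide-and-color model [10,11]. In 2D, colored or diluted critical clusters are known to stay critical over a range of parameters [12–14]. Infinite mean cluster size without percolation also occurs for Poisson clouds of balls and of loops [15,16], and our recursion in Lemma 2 is adapted from Gouéré [15]. The new points are the treatment of the dependent Ising clusters in 3D, the passage to the quenched magnet at finite temperature, and the exponent bound.

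Section II introduces the models, observables and methods. The results and their proofs are given in Sec. III, and Sec. IV concludes.

## II. Models, observables and methods

### A. Models

The Hamiltonian is
$$H=-\sum_{\langle ij\rangle}J_{ij}S_iS_j ,\qquad S_i=\pm1 ,$$
with nearest-neighbor bonds on $\mathbb Z^3$. The pure model has critical coupling $K_c=0.22165455(3)$ and $\eta_{\rm pure}=0.036298(2)$, as quoted in Ref. [6]. Let $\phi$ be its free infinite-volume FK measure at $p=1-e^{-2K_c}$. The critical spin correlation is $G(x)=\phi(0\leftrightarrow x)$. All clusters are finite [17], and $\sum_xG(x)=\infty$ [18].

Given $0<f\le1/2$ and $0<J_1<J_2$, the couplings are generated in three steps:

1. Draw a bond configuration $\omega$ from $\phi$.
2. Color each cluster of $\omega$ red with probability $f$ and blue otherwise, independently.
3. Set $J_{ij}=J_2$ between two red sites and $J_{ij}=J_1$ between two blue sites.

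A bond with ends of different colors is weak for *pair disorder*. For *forward disorder* it is strong exactly when its backward end is red. All our results hold for both rules. At $f=1/2$ the colors are critical Ising spins, and we recover the two unrestricted models of Ref. [6].

If $n_x$ is the indicator that $x$ is red, then
$$[n_0n_x]-f^2=f(1-f)\,G(x),$$
where $[\dots]$ is the disorder average. Hence $a=1+\eta_{\rm pure}$ for every $f$.

We also consider a *grain model*. Here each colored site is enlarged to a cube of $b^3$ spins before step 3 is applied.

### B. Observables and methods

Let $\langle\dots\rangle$ be the infinite-volume plus state at inverse temperature $\beta$. The observables are
$$m=[\langle S_0\rangle],\qquad C(x)=[\langle S_0S_x\rangle],\qquad \chi=\sum_xC(x).$$
They are nondecreasing in $\beta$. Let $\beta_\chi$ be the threshold for $\chi=\infty$ and $\beta_m$ the threshold for $m>0$. A single transition means $\beta_\chi=\beta_m$. Comparison with uniform couplings gives $\beta_\chi\ge K_c/J_2$ and $\beta_m\le K_c/J_1$.

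Distances are in the maximum norm, and $B(y,R)$ is the box of radius $R$ around $y$. We use three known results.

**(F1)** For fixed couplings, the plus state has an FK representation with bond configuration $\zeta$ [19]. The magnetization $\langle S_0\rangle$ is the probability that $0$ lies in an infinite cluster of $\zeta$. The correlation $\langle S_0S_x\rangle$ is at least the probability that $\zeta$ connects $0$ to $x$, with equality if there is no infinite cluster. The law of $\zeta$ lies stochastically between independent percolation with parameters $\tanh\beta J_{ij}$ and with parameters $1-e^{-2\beta J_{ij}}$. It increases with the couplings. Conditioned on the bonds outside a box, it is dominated by the wired measure in that box.

**(F2)** At uniform coupling $\kappa<K_c$, the wired measure in $B(0,R)$ connects $0$ to the boundary with probability at most $e^{-c(\kappa)R}$, where $c(\kappa)>0$ [20].

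**(F3)** Consider a lattice field of zeros and ones. Suppose each variable equals one with conditional probability at most $\delta$, given all variables beyond a fixed distance. Then the field is dominated by an independent one whose density tends to zero with $\delta$ [21].

We need hyperscaling of the pure model in a weak and a strong form.

**(H1)** There are $\lambda\ge2$ and $\pi_0<1$ such that $\phi\big(B(0,R)\leftrightarrow B(0,\lambda R)^c\big)\le\pi_0$ for all $R\ge1$.

**(H2)** There is a constant $A$ such that $G(x)\ge A^{-1}|x|^{-a}$ for $x\neq0$, and
$$\phi\big(B(0,R)\leftrightarrow B(0,R')^c\big)\le A\,(R/R')^{a/2}\qquad(1\le R\le R'),$$
$$\phi\big(B(0,R)\leftrightarrow B(x,R')\big)\le A\,(RR'/|x|^2)^{a/2}\qquad(1\le R,R'\le|x|/4).$$

Clearly (H2) implies (H1). The first says that critical crossing probabilities do not tend to one, which is the usual hyperscaling postulate [22]. The second is the usual scaling form for clusters of fractal dimension $3-a/2$. They are consistent with simulations of 3D FK clusters [23], and the one-arm exponent has been proved to equal $a/2$ whenever $\eta_{\rm pure}$ exists [24]. We know of no proof of (H1) or (H2) in 3D.

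Our upper bounds are union bounds over collections of distinct clusters. Fix an integer $k\ge1$, and mark each site of $k\mathbb Z^3$ with probability $s$, independently of everything else. An *object* is a red cluster or a marked site. A *type* $\mathcal A$ is a family of finite sets of sites.

Let $\phi_D$ be the free critical FK measure on the lattice with a finite set $D$ of sites deleted. Then $\phi_D$ is dominated by $\phi$ [19]. The *weight* of a type is
$$w(\mathcal A)=f\,\sup_D\phi_D\big(\text{number of clusters in }\mathcal A\big)+s\,\#\{y\in k\mathbb Z^3:\{y\}\in\mathcal A\},$$
where the first term contains an expectation. A *list* $(\mathcal A_1,\dots,\mathcal A_n)$ has weight $\prod_iw(\mathcal A_i)$. It is *realized* if there are distinct objects $O_i\in\mathcal A_i$.

**Lemma 1.** (a) A list is realized with probability at most its weight.

(b) Let $U$ be finite and $\pi=\phi(U\leftrightarrow V)<1$. Under every $\phi_D$, the mean number of clusters meeting both $U$ and $V$ is at most $\pi/(1-\pi)$.

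*Proof.* Conditioned on a finite set $O$ being a cluster, the rest of a sample from $\phi_D$ has law $\phi_{D\cup O}$.

For (a), bound the probability by the mean number of realizing tuples, and split this according to which entries are clusters. Distinct clusters are colored independently and distinct sites are marked independently, which gives the factors $f$ and $s$. Now sum over the clusters one at a time, conditioning on those already chosen. Each sum is bounded by the supremum in $w$.

For (b), reveal the clusters of the sites of $U$ in turn. Whenever one is found to meet $V$, the unrevealed part has a law $\phi_{D'}$. It therefore contains a further such cluster with probability at most $\pi$. So there are at least $j$ of them with probability at most $\pi^j$, as in Ref. [25], and we sum over $j\ge1$. ∎

## III. Analytical results

We first show that there are two transitions in three dimensions, and then bound the exponent in the phase between them. The grain model and the square lattice follow.

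### A. Correlated disorder

Define
$$K_f=\tfrac12\ln\Big(1+\frac{e^{2K_c}-1}{f}\Big).$$

**Theorem 1.** (a) If $\beta J_2\ge K_f$, then $C(x)\ge fG(x)$ for all $x$, and hence $\chi=\infty$.

(b) Assume (H1). For every $\kappa<K_c$ there is $f_0(\kappa)>0$ such that $m=0$ whenever $f\le f_0$ and $\beta J_1\le\kappa$.

Thus for $f\le f_0$ and $J_2/J_1>K_f/\kappa$,
$$\beta_\chi\le K_f/J_2<\kappa/J_1\le\beta_m . \tag{1}$$
Part (b) also locates the ferromagnetic transition, since it gives $\beta_m\to K_c/J_1$ as $f\to0$.

*Proof of (a).* In a finite box with free boundary, the joint weight of $\omega$ and a compatible coloring is
$$p^{\#\rm open}(1-p)^{\#\rm closed}\,(2f)^{\#\text{red clusters}}\,(2-2f)^{\#\text{blue clusters}} .$$
Condition on the colors and on all bonds except one that joins two red sites. That bond is open with probability $p$ if its ends are otherwise connected. If they are not, it is open with probability
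$$p_f=\frac{p}{p+2f(1-p)}\ge p .$$
Given the colors, the red part of $\omega$ is therefore dominated by independent percolation with parameter $p_f$ on the red-red bonds.

Let $Q(x)$ be the probability, for a given coloring, that this independent percolation joins $0$ to $x$ through red sites. Apply the domination to connections inside a fixed region. Then send the box, and afterwards the region, to infinity. The colors converge locally because all clusters are finite. We obtain
$$[Q(x)]\ge fG(x). \tag{2}$$
Since $\tanh K_f=p_f$, (F1) gives $\langle S_0S_x\rangle\ge Q(x)$ whenever $\beta J_2\ge K_f$. ∎

Part (a) needs no hypothesis and is uniform in $J_1$. For the model of Ref. [6] it gives $\beta_\chi\le0.3747/J_2$.

The proof of (b) begins by reducing the thermal problem to a geometric one. Call $y\in k\mathbb Z^3$ a *leak* if $B(y,3k)$ is entirely blue and $\zeta$ connects $B(y,k)$ to $B(y,2k)^c$.

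Condition on the disorder and on the bonds outside $B(y,3k)$. By (F1) and (F2), a leak at $y$ then has probability at most $(2k+1)^3e^{-c(\kappa)k}$. By (F3), the leaks are dominated by independent marks whose density $s$ tends to zero as $k\to\infty$. This density does not depend on the disorder. We may therefore couple the leaks to marks that are independent of the disorder, so that every leak is marked.

Say that an object *touches* a set if it lies within distance $4k$ of it. A path is *covered* if each of its sites is touched by some object.

Every $\zeta$-open path of diameter greater than $4k$ is covered. Indeed, each of its sites lies in some $B(y,k)$ with $y\in k\mathbb Z^3$, and the path must leave $B(y,2k)$. Hence either $B(y,3k)$ contains a red site or $y$ is a leak.

Next we bound the probability of covered crossings. Put $R_i=64k\cdot8^i$ and
$$\Sigma(y,R)=\{z:R\le|z-y|\le2R\}.$$
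A *crossing* of this shell is a path within it from its inner to its outer boundary.

Call an object *large at* $(y,R_i)$ if it touches $B(y,2R_i)$ and has diameter at least $3R_i/8$. Under (H1),
$$w\big(\text{large at }(y,R_i)\big)\le c_1f, \tag{3}$$
where $c_1$ depends only on $\lambda$ and $\pi_0$.

To see this, note that a large object is a red cluster meeting $B(y,3R_i)$. Cover that box by boxes of radius $\rho=\lfloor R_i/(16\lambda)\rfloor$. The number needed is bounded in terms of $\lambda$. A large cluster that meets one of them is too big to stay within the concentric box of radius $\lambda\rho$. By Lemma 1(b), each small box therefore meets at most $\pi_0/(1-\pi_0)$ large clusters on average. If $\rho=0$, each small box is a site and meets only one cluster. This proves Eq. (3).

**Lemma 2.** Assume (H1). There is $\epsilon>0$, depending only on $\lambda$ and $\pi_0$, such that the following holds whenever $k^3f\le\epsilon$ and $s\le\epsilon$. For each shell $\Sigma(y,R_i)$ there is a family of lists of total weight at most
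$$W_i\le\min\{\tfrac12,\;2c_1f+2^{-i}\}. \tag{4}$$
For every covered crossing $\gamma$ of the shell, one of these lists is realized by objects that all touch $\gamma$.

*Proof.* For $i=0$, take the single type "touches $B(y,2R_0)$". Such an object meets $B(y,132k)$, so we may take $W_0=265^3(k^3f+s)$.

For $i\ge1$, write $R=R_i$. Cover each boundary of the shell by at most $M$ boxes of radius $R/8$ centered on that boundary, where $M$ is an absolute constant. A crossing $\gamma$ starts in an inner box, with center $y_1$, and ends in an outer box, with center $y_2$. It therefore contains crossings $\gamma_1$ of $\Sigma(y_1,R/8)$ and $\gamma_2$ of $\Sigma(y_2,R/8)$. These two shells are at distance at least $R/2$.

If some object touches both $\gamma_1$ and $\gamma_2$, its diameter is at least $R/2-8k\ge3R/8$, so it is large at $(y,R)$. Otherwise the lists for $\gamma_1$ and $\gamma_2$ are realized by disjoint sets of objects, and their concatenation is realized.

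Take as the new family the type "large" together with all these concatenations. Then
$$W_i\le c_1f+M^2W_{i-1}^2 .$$
Choose $\epsilon$ so that $2c_1\epsilon+2\cdot265^3\epsilon=1/(2M^2)$. Whenever $W_{i-1}\le1/(2M^2)$, the recursion gives $W_i\le c_1f+W_{i-1}/2$. By induction,
$$W_i\le2c_1f+2^{-i}W_0\le1/(2M^2),$$
which implies Eq. (4). ∎

*Proof of Theorem 1(b).* Fix $k=k(\kappa)$ so large that $s\le\epsilon$, and put $f_0=\epsilon/k^3$. An infinite $\zeta$-open path from the origin is covered and crosses every shell $\Sigma(0,R_i)$.

Each shell is touched by finitely many objects, and all objects are finite. Given $N$ and $\delta>0$, we can thus choose $N$ shells so far apart that, with probability at least $1-\delta$, no object touches two of them. On that event an infinite path realizes a concatenation of $N$ lists from Lemma 2. These concatenations have total weight at most $2^{-N}$. Lemma 1(a) gives $m\le\delta+2^{-N}$, and therefore $m=0$. ∎

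### B. Critical exponents

We now determine how correlations decay in the interval found in Eq. (1).

**Theorem 2.** Assume (H2). There is a constant $\Gamma$, depending only on $A$ and $a$, with the following property. If $f\le f_0(\kappa)$ and $K_f/J_2\le\beta\le\kappa/J_1$, then for every integer $n\ge1$ and all $x\neq0$,
$$c\,|x|^{-a-(n-1)\Gamma f}\le\big[\langle S_0S_x\rangle^n\big]\le c'\,|x|^{-a+\Gamma f}, \tag{5}$$
with positive constants $c,c'$ independent of $x$.

Define $\eta_d$ through $C(x)=|x|^{-1-\eta_d+o(1)}$. If this limit does not exist, let $\eta_d$ denote any limit point. The case $n=1$ gives our main result,
$$\boxed{\;\eta_{\rm pure}-\Gamma f\le\eta_d\le\eta_{\rm pure}=0.036298(2).\;} \tag{6}$$

*Proof.* We first show that, for large $|x|$,
$$P(\text{a covered path joins }0\text{ to }x)\le c'|x|^{-a+\Gamma f}. \tag{7}$$

Let $I$ be the largest integer with $12R_I\le|x|$. Arrange $2I+2$ shells in order from $0$ to $x$ by setting
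$$\Sigma_i=\Sigma(0,R_i),\qquad\Sigma_{2I+1-i}=\Sigma(x,R_i),\qquad0\le i\le I .$$
The shell $\Sigma_i$ has scale index $i'=\min(i,\,2I+1-i)$. Every path from $0$ to $x$ crosses all of these shells. Put $\theta=8^{-a/2}$.

*Objects that touch two shells.* For $i<j$, let $\mathcal A_{ij}$ be the type "touches $\Sigma_i$ and $\Sigma_j$". Every other shell is at distance at least $3R_{i'}/4$ from $\Sigma_i$. An object of this type is therefore large for $\Sigma_i$, and Eq. (3) gives $w(\mathcal A_{ij})\le c_1f$.

For a bound that decays with $j-i$ there are two cases.

- If both shells surround $0$, the cluster connects $B(0,3R_i)$ to $B(0,R_j/2)^c$. By (H2) this connection has probability at most $6^{a/2}A\,\theta^{j-i}$. The same holds by symmetry if both shells surround $x$.
- If $i\le I<j$, the cluster connects $B(0,3R_i)$ to $B(x,3R_{j'})$. Here $9R_iR_{j'}/|x|^2\le8^{-(j-i)}/2$, so (H2) bounds the probability by $A\theta^{j-i}$.

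When $6^{a/2}A\,\theta^{j-i}\le1/2$ we apply Lemma 1(b). Otherwise we use the bound $c_1f$. In both cases
$$w(\mathcal A_{ij})\le c_2f\,\theta^{\,j-i+1}, \tag{8}$$
with $c_2$ depending only on $A$ and $a$.

*Decomposition of the path.* Given a covered path from $0$ to $x$, we divide the indices $0,\dots,2I+1$ into consecutive blocks. Suppose the next block starts at $i$.

- If some object touches $\Sigma_i$ and a later shell, choose one, and let $\Sigma_j$ be the last shell it touches. Record the block $\{i,\dots,j\}$ and the type $\mathcal A_{ij}$.
- Otherwise, record the block $\{i\}$ and a list from Lemma 2 that is realized along a crossing of $\Sigma_i$ by the path.

For each object used, the last shell that it touches is the right end of its block. Objects from different blocks are therefore distinct, and the concatenation of all recorded lists is realized.

*Summation.* By Eqs. (4) and (8), the lists available to a block $\{i,\dots,j\}$ have total weight at most $u_i\theta^{j-i+1}$. Here $u_i=c_3(f+2^{-i'})$, and $c_3$ depends only on $A$ and $a$. A division into blocks is determined by its set of left ends. Lemma 1(a) thus bounds the probability in Eq. (7) by
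$$\theta^{2I+2}\prod_{i=0}^{2I+1}(1+u_i)\le e^{4c_3}\,8^{-a(I+1)}\,e^{2c_3f(I+1)} .$$
Since $8^{I+1}$ is comparable to $|x|/k$, Eq. (7) follows with $\Gamma=2c_3/\ln8$.

*Moments.* By Theorem 1(b), $\zeta$ has no infinite cluster. Hence $C(x)$ is the averaged probability of a $\zeta$-open path from $0$ to $x$, and such a path is covered. Together with $0\le\langle S_0S_x\rangle\le1$, Eq. (7) gives the upper bound in Eq. (5).

For the lower bound, note that $Q(x)>0$ requires a red path from $0$ to $x$, which is also covered. Hölder's inequality gives
$$\big[\langle S_0S_x\rangle^n\big]\ge[Q^n]\ge\frac{[Q]^n}{P(Q>0)^{n-1}} .$$
Inserting Eqs. (2) and (7) and the lower bound on $G$ completes the proof. Bounded values of $|x|$ are absorbed into the constants. ∎

For $f<\eta_{\rm pure}/\Gamma$, Eq. (6) gives $0<\eta_d<0.0364$ throughout the interval. This differs from the WH value and from the estimate $0.48(3)$ at $f=1/2$. The bound $C(x)\ge fG(x)$ also holds at $\beta_m$, so the value $0.48$ is excluded at the ferromagnetic transition as well.

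The correlation length is infinite on the whole interval, which rules out the WH picture of an isolated divergence $|\beta-\beta_c|^{-2/a}$. Equation (5) also shows that the low moments of the correlation function decay with nearly the same exponent. This is the behavior of a percolation connectivity, and very different from the pure critical point.

### C. Grain model

Theorem 1 requires a contrast $J_2/J_1$ of order $\ln(1/f)$. Grains remove this restriction without changing $a$. In this subsection $x$ labels grains, and $m$ and $C(x)$ are averaged over the spins in the grains concerned.

**Theorem 3.** Assume (H1), and fix $f\le\epsilon$ and any $J_2>J_1$. Then
$$\beta_\chi\to K_c/J_2,\qquad\beta_m\to K_c/J_1\qquad\text{as }b\to\infty .$$
Under (H2), Eq. (6) holds on any given closed subinterval of $(K_c/J_2,\,K_c/J_1)$ once $b$ is large enough.

*Proof.* Fix $\kappa<K_c<\kappa'$, and suppose that $\beta J_1\le\kappa$ and $\beta J_2\ge\kappa'$.

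For the upper bounds, take $k=1$ on the lattice of grains and define leaks as before, with boxes of grains. A leak now has conditional probability at most $(3b)^3e^{-c(\kappa)b}$, so $s\le\epsilon$ for large $b$. A long $\zeta$-open path projects to a covered path of grains. Lemma 2 and Eq. (7) concern only covered paths and apply unchanged. They give $m=0$ and, under (H2), the upper bound on $C(x)$.

For the lower bound, reduce the red-red couplings $\beta J_2$ to $\kappa'$ and all others to zero. This can only decrease correlations.

We use the following result for uniform coupling $\kappa'>K_c$ [26,27]. Call a box of radius $R$ *good* if it contains a cluster that touches all its faces and includes every open path of diameter at least $R/2$ in the box. A box is good with probability at least $1-e^{-c''R}$ for large $R$, where $c''>0$. This holds uniformly in the boundary condition on the concentric box of radius $2R$.

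Take $R=\lfloor b/10\rfloor$. For two adjacent red grains, center such a box at every site of the segment joining their central sites. Declare the link between the grains open if all these boxes are good. The spanning clusters of consecutive good boxes are connected, and links that share a grain share its central box. A chain of open links therefore produces a $\zeta$-open path between its end grains.

A link fails with probability at most $(b+1)e^{-c''R}$, conditionally on all links that share no grain with it. By (F3), for large $b$ the open links dominate independent percolation with parameter $p_f$. Thus the sum of $\langle S_uS_v\rangle$ over $u$ in grain $0$ and $v$ in grain $x$ is at least $Q(x)$. Equation (2) gives $C(x)\ge b^{-6}fG(x)$.

Since $\kappa$ and $\kappa'$ can be taken arbitrarily close to $K_c$, the theorem follows. ∎

The critical phase can therefore fill almost the whole range between the transitions of the two uniform systems. This includes the contrast $J_2/J_1=2$ used in Ref. [6].

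### D. Square lattice

In two dimensions, planar duality replaces both the hypothesis and the small parameter. In this subsection $\phi$, $G$ and $K_c$ refer to $\mathbb Z^2$, so that $p=2-\sqrt2$. We take $f=1/2$, so the colors are critical Ising spins.

**Theorem 4.** Suppose that
$$\beta J_2\ge\tfrac12\ln(1+2\sqrt2)=0.6712\ldots,\qquad\beta J_1\le-\tfrac12\ln(2-\sqrt2)=0.2673\ldots$$
Then $m=0$, and $c|x|^{-1/4}\le C(x)\le c'|x|^{-\sigma}$ for some $c,c',\sigma>0$. In particular, $\beta_\chi<\beta_m$ whenever $J_2/J_1>2.52$.

*Proof.* The proof of Theorem 1(a) applies unchanged, and the first condition is $\beta J_2\ge K_{1/2}$. The lower bound follows because $G(x)$ is of order $|x|^{-1/4}$ [28].

For the upper bound, let $e^*$ be the bond crossed by the translate $e+(\frac12,\frac12)$ of a bond $e$. The map $e\mapsto e^*$ is one-to-one, and $e^*$ is a forward bond of an endpoint of $e$. If $e$ joins two blue sites, then $e^*$ is weak under both rules.

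Given the colors, the blue-blue bonds of $\omega$ are open independently with probability $p$. By (F1), the closed weak bonds of $\zeta$ dominate an independent set of density $e^{-2\beta J_1}\ge p$. We can thus couple $\omega$ and $\zeta$ so that $e^*$ is closed in $\zeta$ whenever $e$ is an open blue bond of $\omega$. The translate of a blue open circuit of $\omega$ is then a barrier that no $\zeta$-open path can cross.

Now consider the annuli $4^j<|z|\le4^{j+1}$ for $j\ge1$. By the crossing estimates of Ref. [28], each contains an open circuit of $\omega$ around the origin, surrounded by a dual circuit, with probability at least some $c_4>0$. This holds whatever the state of the bonds outside the annulus.

The dual circuits ensure that open circuits from different annuli belong to different clusters. They are therefore colored independently. The probability that none of the first $N$ annuli supplies a blue circuit is at most $(1-c_4/2)^N$. Letting $N\to\infty$ gives $m=0$. Taking $N=\log_4|x|-O(1)$ gives the power-law bound. ∎

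An extended critical phase of the kind reported by Chatelain [8] is thus a true thermodynamic feature of Ising-generated disorder. The forward model treated here is the one-copy member, with $a=1/4$, of the family used in Refs. [7,9]. The theorem does not cover the members with $a\ge1/2$ simulated in Ref. [9].

## IV. Conclusions

The WH theory characterizes correlated disorder by its decay exponent and predicts one transition. We have shown that disorder built from critical Ising clusters can produce two, with a critical phase in between. In 3D this occurs when a small fraction of the clusters carries the strong bonds, provided the pure model obeys hyperscaling. The anomalous dimension is then within $O(f)$ of the pure value. In 2D the phase exists unconditionally for the unbiased model, once $J_2/J_1>2.52$.

For these models the discrepancy with the WH theory cannot be repaired by higher-order corrections to its exponents, because the phase diagram itself is different. The bias $f$ leaves the normalized covariance of the colors fixed and changes only their higher cumulants. If the single transition observed at $f=1/2$ in 3D [6] is asymptotic, then the exponent $a$ does not determine even the number of transitions.

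Our analysis does not give the 3D exponents at $f=1/2$, or the correlation length exponents at the two ends of the critical phase. The values of $f$ covered by the proof are also very small. Finding the bias at which the two transitions merge in 3D is a natural problem for simulation, since it requires only a biased coin in one Swendsen-Wang step when the disorder is generated.
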